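\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\N{\mathcal N}
\def\MN{(M,\mathcal N)}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\tr{\operatorname{tr}}
\def\lk{\operatorname{lk}}

\begin{document}

\title{All classical limits of stated $SL_n$-skein modules and their flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stated $SL_n$-skein module $S_n(M,\N,v)$ of a marked 3-manifold is classical when $q=v^{2n}$ satisfies $q^2=1$. Wang computed it over $\C$ at $v=1$. We compute it at every classical parameter, over every commutative ring if $\N\neq\emptyset$ and over every $\mathbb Q$-algebra if $\N=\emptyset$. Its summand in a homology class $x$ is a summand of the coordinate ring of a scheme of projective representations, whose obstruction class is determined by $x$. This follows from a formula, valid for all $v$, for the effect of multiplying $v$ by a $4n$-th root of unity. When every boundary component is marked, we prove that the skein module is a flat deformation of a classical limit if and only if the corresponding scheme has the expected dimension.
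\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq2$. The ground ring is a commutative ring $R$ with an invertible element $v$, and $q=v^{2n}$. All 3-manifolds are compact, connected and oriented.

A {\bf marked 3-manifold} $\MN$ consists of a 3-manifold $M$ and a union $\N\subset\partial M$ of $\sharp\N\geq 0$ oriented open intervals with disjoint closures. L\^e and Sikora \cite{LS} attached to it the stated $SL_n$-skein module $S_n(M,\N,v)$. This module is graded by $H_1(M,\N;\Z/n)$, and a subscript $x$ will denote the summand of degree $x$.

Extending work of Bullock \cite{Bu} and Sikora \cite{S2}, Wang \cite{W} determined this module for $R=\C$ and $v=1$. It is the coordinate ring of the scheme of representations $\pi_1\MN\to SL_n$, or of the character scheme if $\N=\emptyset$. In particular it maps onto the coordinate ring of the underlying algebraic set, with the nilradical as kernel.

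The value $v=1$ is one of $4n$ classical parameters. If $q^2=1$, that is, if $v^{4n}=1$, a crossing change only multiplies a web by a scalar. The modules at these parameters are the sources of the Frobenius maps at arbitrary roots of unity \cite{KLW}. There are no other classical parameters over $\C$. Indeed, the skein algebra of the bigon is $O_q(SL_n)$ \cite{LS}, and there the homotopic webs $u_{11}u_{22}$ and $u_{22}u_{11}$ are linearly independent when $q^2\ne1$.

We compute the skein module on this whole range. Let $\epsilon\in R$ satisfy $\epsilon^n=1$, and let $K$ be a 1-cycle of $(M,\partial M)$ with coefficients in $\Z/n$. We write $\Gamma^K_n\MN$ for the coordinate ring of the scheme of $SL_n$-representations of $\pi_1(M\setminus K,\N)$ that send the meridians of $K$ to $\epsilon I$. When $\N=\emptyset$ we take conjugation invariants; see Definition \ref{dtw}. Let $x_M\in H_1(M,\partial M;\Z/n)$ be the class characterized by
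\begin{equation}\label{xM}
z\cdot x_M=\tbinom n2\,(z\cdot\partial z)\qquad\text{for all }z\in H_2(M;\Z/n),
\end{equation}
where $\partial z\in H_1(M;\Z)$ is the Bockstein of $z$. We have $2x_M=0$, and $x_M=0$ if $n$ is odd.

\begin{theorem}\label{t1}
Suppose $v^{4n}=1$, and put $\epsilon=v^{-4}$. If $\N=\emptyset$, suppose that $R$ is a $\mathbb Q$-algebra. Let $x\in H_1(M,\N;\Z/n)$, and let $K$ represent $x+x_M$ in $H_1(M,\partial M;\Z/n)$. Then
$$S_n(M,\N,v)_x\simeq\Gamma_n^K\MN_x .$$
\end{theorem}

For $R=\C$ we obtain a surjection from $S_n(M,\N,v)_x$ onto the degree $x$ part of the coordinate ring of the algebraic set of twisted representations. Its kernel consists of the nilpotents of degree $x$. The new feature is that different summands live on different schemes. For example, let $M$ be a thickened closed surface with a marking on each side, and let $x$ cross the surface once. Then the relevant equation is $\prod[A_i,B_i]=\epsilon^{\pm1}I$.

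For $n=2$ and $\N=\emptyset$, the parameters with $\epsilon\neq1$ give the Kauffman bracket skein module at $\pm\sqrt{-1}$. It was studied in \cite{S1,M1,FKL}, and Theorem \ref{t1} in that case, including the shift by $x_M$, is due to \cite{Four}. This is the closest earlier result.

Theorem \ref{t1} comes from a statement about all values of $v$. Let $S_n^K(M,\N,v)$ be the skein module in which passing a strand through $K$ costs a factor $\epsilon$.

\begin{theorem}\label{t2}
Let $R$ and $v$ be arbitrary. Let $\zeta\in R$ satisfy $\zeta^{4n}=1$, and put $\epsilon=\zeta^{-4}$. For $x$ and $K$ as in Theorem \ref{t1}, we have
$$S_n(M,\N,\zeta v)_x\simeq S^K_n(M,\N,v)_x .$$
\end{theorem}

The case $n=2$, $\N=\emptyset$, $\zeta^2=-1$ is Barrett's theorem \cite{Ba}. The idea of twisting a category of type $A$ by a cocycle on $\Z/n$ goes back to Kazhdan and Wenzl \cite{KW}. Skein modules twisted along a 1-cycle appear in \cite{J}, and abelian skein modules were computed by Przytycki \cite{Pr}.

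\begin{corollary}\label{c1}
Let $R=\C$ and $v^{4n}=1$. There is a graded isomorphism $S_n(M,\N,v)\simeq S_n(M,\N,1)$ for every $\MN$ if and only if $v^4=1$.
\end{corollary}

We then ask whether Theorem \ref{t1} extends to a neighborhood of a classical parameter. Write $\cS\MN$ for the skein module over $\C[v^{\pm1}]$.

\begin{theorem}\label{t3}
Suppose $\partial M\neq\emptyset$ and every component of $\partial M$ meets $\N$. Let $\zeta\in\C$ satisfy $\zeta^{4n}=1$, put $\epsilon=\zeta^{-4}$, and take $x$ and $K$ as in Theorem \ref{t1}. The following are equivalent.

(a) $\cS\MN_x$ has no $(v-\zeta)$-torsion.

(b) $\cS\MN_x/(v-\zeta)^2$ is flat over $\C[v]/(v-\zeta)^2$.

(c) The complex scheme $\operatorname{Spec}\Gamma_n^K\MN$ is empty or has dimension $(n^2-1)(\sharp\N-\chi(M))$.
\end{theorem}

So a classical limit either deforms to all orders or is obstructed at the first order.

\begin{corollary}\label{c2}
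Let $M$ be the exterior of a knot in $S^3$, and let $\N\ne\emptyset$. For every $n\geq 2$, the module $\cS\MN$ has $(v-1)$-torsion if and only if the knot is nontrivial.
\end{corollary}

For unmarked manifolds and $n=2$, Belletti and Detcherry \cite{BD} deduced torsion from large character varieties, and March\'e \cite{M2} studied the first order in $v-1$. Our proof of Theorem \ref{t3} is inspired by the differential that Behrend and Fantechi \cite{BF} put on a Lagrangian intersection.

We do not treat the circle markings of \cite{CL,W}, and we obtain no flatness criterion when some boundary component is unmarked.

\section{Preliminaries}

This section fixes the skein relations, introduces the twisted objects, and states the known results that we use.

\subsection{Stated $SL_n$-skein modules}

A stated $n$-web is a framed oriented graph in $M$, possibly with closed loops. Its interior vertices are $n$-valent sinks and sources with cyclically ordered edges. Its endpoints lie on $\N$ and carry states in $\{1,\dots,n\}$; see \cite{LS}. Put $\bar i=n+1-i$ and
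$$c_i=(-q)^{n-i}v^{n-1},\qquad t=(-1)^{n-1}v^{2(n^2-1)},\qquad a=v^{n(n+1-2n^2)/2}.$$
We draw webs as in \cite{LS,W}, with the marking on the right side of the picture. The symbol $(i_1,\dots,i_k)$ denotes horizontal strands ending on the marking, with these states from top to bottom. Let $X_+,X_-,X_0$ be the positive crossing, the negative crossing and their oriented smoothing. For a permutation $\sigma$ of length $\ell(\sigma)$, let $\sigma_+$ be its minimal positive braid.

The module $S_n(M,\N,v)$ is spanned by the isotopy classes of stated $n$-webs, subject to the following local relations.
\begin{itemize}
\item[(R1)] $X_+=v^{-4}X_-+v^{-2}(q-q^{-1})X_0$.
\item[(R2)] A positive kink contributes a factor $t$.
\item[(R3)] A trivial loop contributes a factor $(-1)^{n-1}(q^{n-1}+q^{n-3}+\dots+q^{1-n})$.
\item[(R4)] A sink followed by a source equals $(-q)^{\binom n2}\sum_\sigma(-v^{2-2n})^{\ell(\sigma)}\sigma_+$.
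\item[(R5)] A vertex next to the marking, with its edges on its left, equals $a\sum_\sigma(-q)^{\ell(\sigma)}(\sigma(n),\dots,\sigma(1))$.
\item[(R6)] A small arc on the marking with top state $i$ and bottom state $j$ equals $\delta_{j,\bar i}\,c_i$.
\item[(R7)] A strand that turns back just before the marking equals $\sum_i c_{\bar i}^{-1}(i,\bar i)$.
\item[(R8)] A positive crossing of two equally oriented strands, with top state $i$ and bottom state $j$, equals $v^{-2}\big(\delta_{j<i}(q-q^{-1})\,(i,j)+q^{\delta_{i,j}}\,(j,i)\big)$.
\end{itemize}
Both orientations are allowed in (R5)--(R8). A web is a relative cycle modulo $n$, and the relations preserve its homology class. This defines the grading.

\subsection{Handle slides}

Let $\gamma$ be an oriented simple closed curve in $\partial M$ away from $\N$. Suppose an edge of a web $W$ runs along a short arc of $\gamma$, against its direction, with framing normal to $\partial M$. Replacing this arc by the complementary arc gives a web $W\#\gamma$, called a {\bf slide} of $W$. Its class is $[W]+[\gamma]$.

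\begin{lemma}\label{lslide}
Attaching a 2-handle along $\gamma$ divides the skein module by the span of all $W\#\gamma-W$. Attaching a 3-handle does not change it.
\end{lemma}
\begin{proof}
This is the usual general position argument (compare \cite{CL}). Webs and the balls supporting the relations can be moved off the cocore of the handle. A generic isotopy misses the cocore of a 3-handle. It meets the cocore of a 2-handle finitely many times, each time by a slide or the inverse of one.
\end{proof}

\subsection{Twisted skein modules and twisted representations}

Intersection and linking numbers are normalized by $\lk(\partial C,y)=C\cdot y$. A {\bf defect} $K$ is a properly embedded compact oriented 1-manifold, disjoint from the closure of $\N$, with a weight in $\Z/n$ on each component. Let $M_K$ be its exterior. A meridian is the boundary of a small disk that meets $K$ once, positively.

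\begin{definition}\label{dtw}
Fix $\epsilon\in R$ with $\epsilon^n=1$.

(a) $S_n^K(M,\N,v)$ is the quotient of $S_n(M_K,\N,v)$ by the relations $W\#\mu=\epsilon^wW$, where $\mu$ is a meridian of a component of weight $w$.

(b) If $\N\ne\emptyset$, then $\Gamma_n^K\MN$ is the commutative $R$-algebra generated by the entries of $n\times n$ matrices $Q_\alpha$, one for each homotopy class of paths $\alpha$ in $M_K$ with ends on $\N$. The relations are $Q_{\alpha'*\alpha}=Q_{\alpha'}Q_\alpha$, $\det Q_\alpha=1$, and $Q_\alpha=\epsilon^wI$ when $\alpha$ is a based meridian of weight $w$. If $\N=\emptyset$, we use loops at a base point and take the subalgebra of $SL_n$-invariants.
\end{definition}

Both objects are graded by $H_1(M,\N;\Z/n)$, the entries of $Q_\alpha$ having degree $[\alpha]$. We omit $K$ when it is empty. Choosing paths from one marking $e$ to the others gives
$$\Gamma_n^K\MN\simeq\Gamma_n^K(M,e)\otimes O(SL_n)^{\otimes(\sharp\N-1)}.$$

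\begin{lemma}\label{lclass}
Up to graded isomorphism, $S_n^K(M,\N,v)$ and $\Gamma_n^K\MN$ depend only on the class of $K$ in $H_1(M,\partial M;\Z/n)$.
\end{lemma}
\begin{proof}
A component of weight $0$ may be added or removed, by Lemma \ref{lslide} and van Kampen's theorem. So two homologous defects can be viewed as two weightings $w,w'$ of one 1-manifold $K$. Since $w-w'$ is null-homologous, there is a class $c\in H^1(M_K,\N;\Z/n)$ that takes the value $w-w'$ on each meridian. The maps $W\mapsto\epsilon^{c(W)}W$ and $Q_\alpha\mapsto\epsilon^{c(\alpha)}Q_\alpha$ carry the relations for $w$ to unit multiples of the relations for $w'$.
\end{proof}

\subsection{Handlebodies}\label{shb}

Removing a ball from a closed manifold changes none of the objects in Theorems \ref{t1} and \ref{t2}. We therefore assume $\partial M\neq\emptyset$. Then $M$ is obtained from a handlebody $H$ by attaching 2-handles along disjoint oriented curves $\gamma_1,\dots,\gamma_r$, and we may assume that $\N$ lies in $\partial H$, away from these curves. Let $K_j$ be the cocore of the $j$-th handle, oriented so that $\gamma_j$ is its meridian. Every class in $H_1(M,\partial M;\Z/n)$ is represented by a defect $K=\sum w_jK_j$. For such a defect,
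\begin{equation}\label{pres}
S_n^K(M,\N,v)=S_n(H,\N,v)/\langle W\#\gamma_j-\epsilon^{w_j}W\rangle .
\end{equation}

We use two known results about a marked handlebody $(H,\N)$.

(K1) \cite[Theorem 7.13]{LS}. If $\N\ne\emptyset$, then $(H,\N)$ is the thickening of an essentially bordered surface, and its skein module over $\Z[v^{\pm1}]$ is a tensor power of $O_q(SL_n)$. In particular it is free.

(K2) \cite[Subsection 4.1 and Section 5]{W}, which relies on \cite{S2,LS} when $\N=\emptyset$. For $R=\C$, a relative spin structure determines an isomorphism $S_n(H,\N,1)\simeq\Gamma_n(H,\N)$ that takes unions to products. It sends a knot $\alpha$ to $\pm\tr Q_\alpha$. It sends an arc $\alpha$ with initial state $j$ and final state $i$ to $\pm(A^{-1}Q_\alpha)_{ij}$, where $A_{ij}=(-1)^{i+1}\delta_{\bar i,j}$. The sign is $(-1)^{n-1}$ raised to the value of the spin structure on the lift of $\alpha$ to the frame bundle.

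We always use a relative spin structure restricted from $\MN$. Then a slide along $\gamma_j$ does not change the sign in (K2), since it is an isotopy in $M$.

\section{A scalar invariant of stated webs in a ball}

In this section we compare the parameters $\zeta v$ and $v$ inside a ball $\mathbb B$ with one marking. Fix $\zeta\in R$ with $\zeta^{4n}=1$, and put
$$\kappa=\zeta^{2n},\quad\beta=\kappa\zeta^{-2},\quad p=\beta^n=\kappa^{n-1},\quad\theta=p\beta=\zeta^{2(n^2-1)},\quad\epsilon=\zeta^{-4}.$$
Then
\begin{equation}\label{const}
\kappa^2=p^2=p^n=1,\qquad\beta^2=\theta^2=\epsilon,\qquad\theta^n=\epsilon^{\binom n2}=p .
\end{equation}
Also put $u_i=\kappa^{i-1}\zeta^{n-1}$, $U=u_1\cdots u_n$ and $\nu=\zeta^{n(n+1-2n^2)/2}$. Then
\begin{equation}\label{const2}
pu_i=u_{\bar i},\qquad\nu^2U=\kappa^{\binom n2}\zeta^{2n^2(1-n)}=\kappa^{\binom n2}.
\end{equation}
Replacing $v$ by $\zeta v$ multiplies $q,t,a,c_i$ by $\kappa,\theta,\nu,u_{\bar i}$ respectively.

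\subsection{The contribution of the web}

Define a category whose objects are the integers. Let $\operatorname{Hom}(k,l)=R$ if $k\equiv l\pmod n$, and let it be $0$ otherwise. Composition is multiplication. Put $k\otimes l=k+l$, and
$$f\otimes g=p^{km}fg\qquad\text{for }f:k\to k',\quad g:l\to l+nm .$$
Since $p^n=1$, this is a strict monoidal category. The scalars $\beta^{kl}:k\otimes l\to l\otimes k$ form a braiding, which is natural because $\beta^n=p$ and $p^2=1$. The scalars $\theta^{k^2}:k\to k$ form a twist, which is natural because $\theta^{2n}=\theta^{n^2}=1$. Taking $k^*=-k$, with evaluation and coevaluation equal to $1$, we obtain a ribbon category.

Read diagrams from left to right, and list tensor factors from top to bottom. Color a strand by $1$ where it points to the right, and by $-1$ where it points to the left. The Reshetikhin--Turaev functor \cite[Theorem I.2.5]{T} takes the following values.
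\begin{itemize}
\item $X_\pm$ has value $\beta^{\pm1}$, and a positive kink has value $\theta$.
\item The turns $0\to1\otimes(-1)$ and $(-1)\otimes1\to0$ have value $1$.
\item The turns $0\to(-1)\otimes1$ and $1\otimes(-1)\to0$ have value $\beta^{-1}\theta=p$.
\end{itemize}
Color a sink by the morphism $\nu:n\to0$ and a source by $\nu U:-n\to0$. Rotating the edges of a vertex by one step introduces a turn of value $1$, a turn of value $p$, and one strand above the vertex. The total factor is $p^2=1$. Hence we get an isotopy invariant $\cF(W)\in R^\times$ of webs in $\mathbb B$. It is a morphism $0\to n\,m(W)$ for some integer $m(W)$.

\subsection{The contribution of the states}

Consider the $R$-algebra generated by $\psi_1^{\pm1},\dots,\psi_n^{\pm1}$ with $\psi_i\psi_j=\kappa\psi_j\psi_i$ for $i\ne j$. The ordered monomials form a basis. The element $\Omega=\psi_n\cdots\psi_1$ satisfies $\psi_i\Omega=p\,\Omega\psi_i$.

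To an endpoint with state $i$, assign $\psi_i$ if the strand points into the marking, and $u_i\psi_{\bar i}^{-1}$ if it points out. Let $\Psi(W)$ be the product of these elements from top to bottom, and put
$$\hat s(W)=\cF(W)\,\Omega^{-m(W)}\,\Psi(W).$$
This is a unit $s(W)\in R^\times$ times an ordered monomial.

\begin{proposition}\label{pball}
The map $W\mapsto s(W)W$ carries each defining relation for the parameter $\zeta v$ to a unit multiple of the same relation for the parameter $v$.
\end{proposition}
\begin{proof}
Each relation expresses a web $W$ as a combination of webs $W'$. We must show that $\hat s(W)=\lambda\,\hat s(W')$, where $\lambda$ is the factor acquired by the coefficient of $W'$ when $v$ is replaced by $\zeta v$.

For (R1) the factors are $\beta^2$ and $\beta$, for (R2) the factor is $\theta$, and for (R3) it is $\kappa^{n-1}=p$. These agree with the values of $\cF$ listed above.

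For (R4) the factor of $\sigma_+$ is $\kappa^{\binom n2}\beta^{-\ell(\sigma)}$, and $\cF(\sigma_+)=\beta^{\ell(\sigma)}$. A source with its edges bent to the right has value $p^n\nu U=\nu U$. So the left side has value $\nu^2U=\kappa^{\binom n2}$, as required.

For (R5) the factor is $\nu\kappa^{\ell(\sigma)}$. Suppose $k$ endpoints lie above the picture. If the vertex is a sink, then $\cF(W)=p^k\nu\cF(W')$ and $m(W')=m(W)+1$. The new endpoints contribute $\psi_{\sigma(n)}\cdots\psi_{\sigma(1)}=\kappa^{\ell(\sigma)}\Omega$, so $\Psi(W')=\kappa^{\ell(\sigma)}p^k\Omega\Psi(W)$. If the vertex is a source, then
$$\cF(W)=p^k\nu U\cF(W'),\quad m(W')=m(W)-1,\quad\Psi(W')=U\kappa^{\ell(\sigma)}p^k\Omega^{-1}\Psi(W).$$
In both cases $\hat s(W)=\nu\kappa^{\ell(\sigma)}\hat s(W')$.

For (R6) there is nothing to check unless $j=\bar i$, and then the factor is $u_{\bar i}$. The arc contributes $u_{\bar i}$ if its top end points into the marking, and $pu_i=u_{\bar i}$ otherwise.

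For (R7) the factor of $(i,\bar i)$ is $u_i^{-1}$. If the top strand points to the right, the turn contributes $p$ and $(i,\bar i)$ contributes $u_{\bar i}=pu_i$. Otherwise these contributions are $1$ and $u_i$.

For (R8) the factors are $\beta$ and $\beta\kappa^{1+\delta_{i,j}}$. The crossing contributes $\beta$, and exchanging the two states multiplies $\Psi$ by $\kappa^{1+\delta_{i,j}}$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We keep the notation of Subsection \ref{shb}. We first apply Proposition \ref{pball} to $H$, and then correct its effect on the slides.

\subsection{The effect on slides}

Embed $H$ in $\mathbb B$, preserving orientations, so that $\N$ lies in the marking of $\mathbb B$ and $H\cap\partial\mathbb B$ consists of small disks around the components of $\N$. By Proposition \ref{pball}, the map $W\mapsto s(W)W$ is a graded isomorphism
$$S_n(H,\N,\zeta v)\longrightarrow S_n(H,\N,v).$$
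For $y\in H_1(H,\N;\Z/n)$, let $\ell_j(y)=\lk(\gamma_j,y)\in\Z/n$, computed in $\mathbb B$. The same formula defines an integer for $y\in H_1(H;\Z)$. Put $L_{ij}=\ell_j([\gamma_i])\in\Z$. This is the linking matrix of the curves $\gamma_j$ framed by $\partial H$, so it is symmetric. We write $L(\cdot,\cdot)$ for the associated bilinear form on $\Z^r$.

\begin{lemma}\label{lsl}
If $W$ has class $y$, then $s(W\#\gamma_j)=\theta^{2\ell_j(y)+L_{jj}}s(W)$.
\end{lemma}
\begin{proof}
The two webs have the same endpoints, so it suffices to compare the values of $\cF$. Changing a negative crossing to a positive one multiplies $\cF$ by $\theta^2$. Change crossings so that the inserted copy of $\gamma_j$ lies above $W$. This accounts for the factor $\theta^{2\ell_j(y)}$. Next unknot this copy. Each crossing change alters its framing number by $\pm2$ and multiplies $\cF$ by $\theta^{\pm2}$. We arrive at $W$ with some kinks, and each kink accounts for $\pm 1$ in the framing number and for a factor $\theta^{\pm1}$.
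\end{proof}

\subsection{The homological correction}

Let $Z\subset\Z^r$ be the set of $z$ such that $\sum z_j[\gamma_j]=ny_z$ for some $y_z\in H_1(H;\Z)$. Then $H_2(M;\Z/n)=Z/n\Z^r$. The class $z$ is represented by $\sum z_jD_j-C$, where $D_j$ is the core of the $j$-th handle and $C$ is a chain in $H$ with $\partial C=\sum z_j\gamma_j-ny_z$. It follows that $\partial z$ is the image of $y_z$, and that modulo $n$
\begin{equation}\label{int}
z\cdot K_j=z_j,\qquad z\cdot y=-\sum_jz_j\ell_j(y)\quad\text{for }y\in H_1(H,\N;\Z/n).
\end{equation}
For $z\in Z$ and $b\in\Z^r$ we have $L(z,b)=n\sum b_j\ell_j(y_z)$, which is divisible by $n$. In particular $z\cdot\partial z=-L(z,z)/n$.

Since $2\binom n2\equiv0\pmod n$, the right side of \eqref{xM} is therefore additive in $z$. The intersection pairing of $H_2(M;\Z/n)$ with $H_1(M,\partial M;\Z/n)$ is perfect, so $x_M$ exists and is unique. Write $x_M=\sum\omega_jK_j$. By \eqref{const},
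\begin{equation}\label{om}
\epsilon^{\sum\omega_jz_j}=p^{L(z,z)/n}=\theta^{L(z,z)}\qquad\text{for }z\in Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose a lift $y_0\in H_1(H,\N;\Z/n)$ of $x$, and put $w_j=\omega_j-\ell_j(y_0)$. By \eqref{int}, the defect $\sum w_jK_j$ represents $x+x_M$. By Lemma \ref{lclass} we may take it to be $K$.

The lifts of $x$ are the classes $y=y_0+\sum b_j[\gamma_j]$, where $b\in\Z^r$ is determined modulo $Z$. Put
$$\phi(y)=\theta^{L(b,b)}\epsilon^{\sum\omega_jb_j}.$$
Replacing $b$ by $b+z$ with $z\in Z$ multiplies this by $\epsilon^{L(z,b)}\theta^{L(z,z)}\epsilon^{\sum\omega_jz_j}$. That factor is $1$, by \eqref{om} and the divisibility of $L(z,b)$ by $n$. So $\phi$ is well defined. Since $\ell_j(y)=\ell_j(y_0)+\sum_ib_iL_{ij}$, we have
$$\phi(y+[\gamma_j])=\theta^{2\ell_j(y)+L_{jj}}\,\epsilon^{w_j}\,\phi(y).$$
The map $W\mapsto s(W)\phi([W])^{-1}W$ is an isomorphism
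$$\bigoplus_yS_n(H,\N,\zeta v)_y\longrightarrow\bigoplus_yS_n(H,\N,v)_y,$$
where $y$ runs over the lifts of $x$. By Lemma \ref{lsl}, it sends $W\#\gamma_j-W$ to a unit multiple of $W\#\gamma_j-\epsilon^{w_j}W$. By Lemma \ref{lslide} and \eqref{pres}, the quotients by these elements are the two modules in the theorem.
\end{proof}

\section{The classical limits}

In this section we compute the twisted skein module at $v=1$ and deduce Theorem \ref{t1}.

\begin{proposition}\label{pone}
Suppose that $\N\ne\emptyset$ or that $R$ is a $\mathbb Q$-algebra. Then $S^K_n(M,\N,1)\simeq\Gamma_n^K\MN$ as graded modules.
\end{proposition}
\begin{proof}
By Lemma \ref{lclass} we may assume $K=\sum w_jK_j$. Let $Q_j$ be the matrix of a based loop running around $\gamma_j$.

Suppose $\N\ne\emptyset$. By (R5) and (R7), unions of stated arcs span the skein module of $(H,\N)$ over $\Z$. At $v=1$ this module is free by (K1), so it embeds in the module over $\C$. The isomorphism (K2) maps it onto the $\Z$-span of the monomials in the matrix entries. Since $\pi_1(H)$ is free, this span is $\Gamma_n(H,\N)$ over $\Z$. By base change, (K2) holds over $R$.

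Let $J$ be the ideal generated by the entries of the matrices $Q_j-\epsilon^{w_j}I$. Apply (R5) and (R7) to $W\#\gamma_j-\epsilon^{w_j}W$, away from the slide. This writes its image as a sum of multiples of entries of matrices $Q_{\alpha'}(Q_j-\epsilon^{w_j}I)Q_\alpha$. So the image lies in $J$. Conversely, sliding a trivial stated arc along $\gamma_j$, in the presence of an arbitrary web, produces any generator of $J$ times any monomial. By \eqref{pres}, the twisted module is $\Gamma_n(H,\N)/J=\Gamma_n^K\MN$.

Suppose $\N=\emptyset$. The map (K2) is defined over $\mathbb Q$, so it is an isomorphism over $R$. Define the ideal $J$ as before, in the coordinate ring of $\operatorname{Hom}(\pi_1H,SL_n)$. Taking invariants is exact, so it suffices to show that the slide relations span $J^{SL_n}$.

After removing vertices by (R4), these relations are spanned by the elements
$$f\cdot\tr\big(Q_\alpha(Q_j-\epsilon^{w_j}I)\big),\qquad f\text{ invariant},\quad\alpha\in\pi_1(H).$$
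On the other hand, by exactness $J^{SL_n}$ is spanned by the elements $\tr(\Xi\,(Q_j-\epsilon^{w_j}I))$, where $\Xi$ is an equivariant matrix-valued regular function. By Procesi's theorem \cite{P}, every such $\Xi$ is a combination of the $Q_\alpha$ with invariant coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Theorem \ref{t2} with $(v,\zeta)$ replaced by $(1,v)$, and then apply Proposition \ref{pone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
If $v^4=1$, then $\epsilon=1$ and the defect has no effect. Suppose $v^4\neq1$. Take $M=S^1\times S^2$, $\N=\emptyset$, and $x=[K]$ for $K=S^1\times\{pt\}$. Here $x_M=0$. The meridian of $K$ is null-homotopic in $M_K$, so $\Gamma_n^K\MN=0$ and $S_n(M,\N,v)_x=0$. But $S_n(M,\N,1)_x$ contains the nonzero trace function of the generator of $\pi_1(M)$.
\end{proof}

\section{Flatness of the classical limits}

In this section we prove Theorem \ref{t3}. The ground ring is $\C[v^{\pm1}]$, and every component of $\partial M$ meets $\N$. Put $h=v-1$, and denote reduction modulo $h$ by a bar. By Theorem \ref{t2}, it suffices to prove the theorem with $\cS\MN_x$ replaced by $S^K_n(M,\N,v)_x$, and $v-\zeta$ replaced by $h$. We take $K=\sum w_jK_j$ and put $N=r(n^2-1)$. Everything is graded by $H_1(M,\N;\Z/n)$.

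\subsection{The action of the Heegaard surface}

Remove from $\partial H$ an open disk around each marking, and one point from each new boundary circle. This gives an essentially bordered surface $\Sigma$ containing the curves $\gamma_j$, with one boundary edge for each marking. Let $\cA$ be its stated skein algebra. Attach $\Sigma\times[-1,1]$ to $H$ as an outer collar, and continue the markings vertically. Stacking makes $\cM=S_n(H,\N,v)$ a left $\cA$-module.

By (K1) and (K2), both $\cA$ and $\cM$ are free over $\C[v^{\pm1}]$. Their reductions are coordinate rings of powers of $SL_n$, and $\bar\cA$ acts on $\bar\cM$ through restriction of representations. We have
\begin{equation}\label{dim}
\dim\bar\cM-N=(n^2-1)(\sharp\N-\chi(H)-r)=(n^2-1)(\sharp\N-\chi(M)).
\end{equation}
The formula $\{\bar u,\bar u'\}=\overline{(uu'-u'u)/h}$ defines a Poisson bracket on $\bar\cA$.

Each component of $\Sigma\setminus\bigcup\gamma_j$ contains a boundary edge, because each component of $\partial M$ is marked. So there are disjoint oriented arcs $\eta_1,\dots,\eta_r$ in $\Sigma$, with ends on the boundary, such that $\eta_j$ crosses $\gamma_j$ once and misses the other curves. Let $o_j$ be a trivial arc at the initial marking of $\eta_j$. Push it alongside $\eta_j$ up to $\gamma_j$ and slide it along $\gamma_j$. Call the resulting lasso $\lambda_j$.

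Regard these arcs, with all their states, as matrices over $\cA$, and put
$$g_j=\pm A(\lambda_j-\epsilon^{w_j}o_j),\qquad B_j=\pm A\eta_j .$$
The signs are chosen so that $\bar g_j=Q_{\lambda_j}-\epsilon^{w_j}I$ and $\bar B_j=Q_{\eta_j}$. The entries of $g_j$ have degree $0$. Write $g\cM=\sum_{j,c,d}(g_j)_{cd}\cM$, define $g\cA$ in the same way, and put $\cB=\cA/g\cA$.

\begin{lemma}\label{lmod}
We have $S^K_n(M,\N,v)=\cM/g\cM=\cB\otimes_\cA\cM$. The module $\cB$ is free over $\C[v^{\pm1}]$, and $\operatorname{Spec}\bar\cB$ is a smooth subvariety of codimension $N$ in $\operatorname{Spec}\bar\cA$.
\end{lemma}
\begin{proof}
Each element $(g_j)_{cd}W$ is, up to sign, a relation in \eqref{pres}. Conversely, consider a slide $W\#\gamma_j$. Lift the inserted loop into the collar, and drag its two connecting strands along the stem of $\lambda_j$ to the top of the marking. There they make two nested turns. Cut both turns by (R7). This writes $W\#\gamma_j$ as a sum of entries of $\lambda_j$ times elements of $\cM$. The same operation writes $W$ as the same sum with $o_j$ in place of $\lambda_j$. This proves the first assertion.

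The same argument identifies $\cB$ with the twisted skein module of the manifold $C$ obtained by attaching the 2-handles to the top of $\Sigma\times[-1,1]$. The $j$-th handle cancels the 1-handle with cocore $\eta_j\times[-1,1]$. So $C$ is a handlebody, and $\chi(C)=\chi(\Sigma)+r$. As $H_1(C,\partial C;\Z/n)=0$, Lemma \ref{lclass} removes the twist. Now apply (K1) and (K2).
\end{proof}

\begin{lemma}\label{lbr}
In $\bar\cB$ we have $\{(\bar B_l)_{ab},(\bar g_j)_{cd}\}=0$ for $l\ne j$, and
$$\{(\bar B_j)_{ab},(\bar g_j)_{cd}\}=\pm4\epsilon^{w_j}\big(n\,(\bar B_j)_{ad}\,\delta_{c,b}-(\bar B_j)_{ab}\,\delta_{c,d}\big),$$
with a sign that depends only on $j$.
\end{lemma}
\begin{proof}
In $\cB$ the commutator equals $(B_l)_{ab}(g_j)_{cd}$. In this product the lasso lies below $\eta_l$. If $l\ne j$, its loop can be raised to the top and slid back across the handle, so the product vanishes.

If $l=j$, the same is true after changing the single crossing of $\eta_j$ with the loop. So the product is $\pm(X_+-X_-)$, where $X_\pm$ are the two diagrams. By (R1),
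$$X_+-X_-\equiv4h(nX_0-X_+)\pmod{h^2}.$$
Since $\cB$ has no $h$-torsion, the bracket is $\pm4(nX_0-X_+)$ in $\bar\cB$.

There the loop has holonomy $\epsilon^{w_j}I$, so $X_+=\epsilon^{w_j}(\bar B_j)_{ab}\delta_{c,d}$. Smoothing exchanges the initial ends of the two arcs. It preserves their total class in the frame bundle, and hence the sign in (K2). Thus $X_0=\epsilon^{w_j}(\bar B_j)_{ad}\delta_{c,b}$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Put $J=\bar g\bar\cM$, so that $\bar\cM/J=\Gamma_n^K\MN$. The entries other than the $(n,n)$ entry are local coordinates on $SL_n$ at a scalar matrix. So near each closed point of $\operatorname{Spec}\bar\cM/J$, the ideals $J$ and $\bar g\bar\cA$ are generated by the $N$ elements
\begin{equation}\label{gen}
(\bar g_j)_{cd},\qquad(c,d)\ne(n,n).
\end{equation}
By \eqref{dim}, condition (c) says that these form a regular sequence in the regular local ring of $\bar\cM$ at every such point.

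The implication (a)$\Rightarrow$(b) is immediate.

\smallskip
(c)$\Rightarrow$(a). Let $P_\bullet$ be a free resolution of the $\cA$-module $\cM$. Since $\cA$ and $\cM$ have no $h$-torsion, $\bar P_\bullet$ resolves $\bar\cM$. Since $\cB$ has no $h$-torsion, the sequence
$$0\to\cB\otimes_\cA P_\bullet\xrightarrow{\,h\,}\cB\otimes_\cA P_\bullet\to\bar\cB\otimes_{\bar\cA}\bar P_\bullet\to0$$
is exact. So $\operatorname{Tor}_1^{\bar\cA}(\bar\cB,\bar\cM)$ maps onto the kernel of $h$ on $\cB\otimes_\cA\cM$. This Tor module is supported on $\operatorname{Spec}\bar\cM/J$. By Lemma \ref{lmod}, it is locally the first Koszul homology of the elements \eqref{gen} on $\bar\cM$. It vanishes by (c).

\smallskip
(b)$\Rightarrow$(c). Condition (b) says that, for $m\in\cM$ of degree $x$,
\begin{equation}\label{fl}
hm\in g\cM+h^2\cM\quad\Longrightarrow\quad m\in g\cM+h\cM .
\end{equation}
Fix a closed point $\rho$ of $\operatorname{Spec}\bar\cM/J$, and let $\mathcal O$ be the local ring of $\bar\cM$ at $\rho$. Let $\bar T_j$ be matrices over $\bar\cM$, with entries of degree $x$, such that
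$$\sum_j\tr(\bar g_j\bar T_j)=0\qquad\text{and}\qquad(\bar T_j)_{nn}=0 .$$
We claim that all their entries lie in $J\mathcal O$.

Choose lifts $T_j$ of degree $x$. Then $\sum\tr(g_jT_j)=hm$ for some $m$, and \eqref{fl} gives $m\in g\cM+h\cM$. After changing the lifts, we may assume $\sum\tr(g_jT_j)\in h^2\cM$. For $u\in\cA$ of degree $0$ we then have
$$\sum_{j,c,d}\big(u(g_j)_{cd}-(g_j)_{cd}u\big)(T_j)_{dc}\in g\cM+h^2\cM .$$
The left side is divisible by $h$. By \eqref{fl}, the derivation
$$D:\bar\cA\to\mathcal O/J\mathcal O,\qquad D(u)=\sum_{j,c,d}\{u,(\bar g_j)_{cd}\}\,(\bar T_j)_{dc},$$
vanishes on all elements of degree $0$.

If $u$ is homogeneous and $u(\rho)\ne0$, then $nu^{n-1}D(u)=D(u^n)=0$, so $D(u)=0$. The entries of $\bar B_j$ share one degree and do not all vanish at $\rho$. Their span is therefore spanned by such elements $u$, and $D(\bar B_j)=0$. By Lemma \ref{lbr}, this reads
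$$\bar B_j\big(n\bar T_j-\tr(\bar T_j)I\big)\equiv0\pmod{J\mathcal O}.$$
So $\bar T_j$ is scalar modulo $J\mathcal O$. As $(\bar T_j)_{nn}=0$, the claim follows.

The module of relations among the elements \eqref{gen} is graded. In each degree, $\bar\cM$ contains a product of matrix entries that does not vanish at $\rho$. Multiplying by such a product moves any homogeneous relation to degree $x$. Hence every relation has its coefficients in $J\mathcal O$. This means that $J\mathcal O/J^2\mathcal O$ is free of rank $N$ over $\mathcal O/J\mathcal O$.

By the theorem of Ferrand and Vasconcelos \cite[Theorem 19.9]{Mat}, a proper ideal of finite projective dimension in a Noetherian local ring is generated by a regular sequence if its conormal module is free. Since $\mathcal O$ is regular, $J\mathcal O$ has height $N$. This holds for every $\rho$, which proves (c).\qed

\subsection{Knot exteriors}

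\begin{proof}[Proof of Corollary \ref{c2}]
We have $\chi(M)=0$ and $H_1(M,\partial M;\Z/n)=0$. By Theorem \ref{t3}, there is $(v-1)$-torsion exactly when $\dim\operatorname{Hom}(\pi_1M,SL_n)>n^2-1$. For the unknot this dimension is $n^2-1$.

A nontrivial knot has a curve of irreducible $SL_2(\C)$-characters \cite{BZ,DG}. For $\rho$ on this curve, consider the representations
$$(\rho\otimes\chi)\oplus\chi_3\oplus\dots\oplus\chi_n,\qquad\chi^2\chi_3\cdots\chi_n=1,$$
where $\chi$ and the $\chi_i$ are characters of $H_1(M)=\Z$. Their conjugacy classes form a family of dimension $n-1$, and a generic member has a stabilizer of dimension $n-2$. So they sweep out a set of dimension $(n-1)+(n^2-1)-(n-2)=n^2$.
\end{proof}

\end{document}
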